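\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tail}{\mathrm{tail}}

\begin{document}

\title{Greedy Routing with Arbitrary Link Distributions\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study greedy routing in the $d$-dimensional grid when all nodes draw their links from a common, arbitrary distribution. For any bounded number of links per node, we prove that a message from a random node at distance about $n$ needs $\Omega(\log^2 n)$ hops, so Kleinberg's distribution is optimal in every fixed dimension. This was known for $d=1$ and for isotropic distributions. With $\ell$ links per node on average, the best possible time is $\Theta(\log n/\log(1+\ell/\log n))$ for one-sided routing in every dimension, for two-sided routing on the line, and for two-sided routing in every dimension when $\ell=\Omega(\log n)$. In the remaining cases we determine it within a factor $O(\log\log\log n)$, which is stronger than the bound Aspnes, Diamadi, and Shah expected in higher dimensions. For $d\ge2$ we require that ties be broken without reference to the target. We show that otherwise $O(\log^{5/3}n)$ hops are possible in the plane.
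\end{abstract}

\section{Introduction}

Many peer-to-peer systems place their nodes in a metric space, give each node a few random links, and forward a message to the neighbor nearest its target. A designer who wants all nodes to follow the same rule has one thing to choose, the distribution of the links. We ask how fast routing can be under the best choice.

Aspnes, Diamadi, and Shah~\cite{ADS} considered a line with $\ell$ links per node on average. They proved a lower bound of $\Omega(\log^2n/(\ell\log\log n))$ for one-sided routing, and a bound weaker by a factor $\ell$ for two-sided routing with restricted distributions. They conjectured the first bound for both variants and all distributions, and expected it to hold in higher dimensions too. The line has since been settled for $\ell=O(\log n)$~\cite{DW09}. In higher dimensions, the best result we know of requires a constant number of isotropic links~\cite{DW14}.

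We treat all distributions, all fixed dimensions, and all $\ell$. The benchmark is
\[
T^*=\frac{\log n}{\log(1+\ell/\log n)},
\]
which is $\Theta(\log^2n/\ell)$ for $\ell\le\log n$ and is achievable for all $2d<\ell\le n$. We prove a lower bound of $\Omega(T^*)$ for one-sided routing and for the line (Theorem~\ref{thm:count}). Our main result, Theorem~\ref{thm:main}, gives $\Omega(T^*)$ for two-sided routing in every dimension if the degree is bounded or if $\ell\ge\log n$. In all other cases it gives $\Omega(T^*/\log\log\log n)$. We have not been able to remove this last factor.

Section~\ref{sec:approach} defines the model and outlines the method, and Section~\ref{sec:related} reviews earlier bounds. Section~\ref{sec:routing} contains the proofs. Section~\ref{sec:conclusions} collects the results and the open questions.

\section{Our approach}
\label{sec:approach}

The nodes are the points of $\Z^d$, with the Manhattan distance $\|\cdot\|_1$. Each node $x$ independently draws a finite list $\Delta$ of distinct nonzero vectors and links to $x-\delta$ for each $\delta\in\Delta$. All nodes use the same distribution, which may depend on $n$. We require only that $\Delta$ contain the $2d$ unit vectors and that $\E|\Delta|\le\ell$. The links of one node may be correlated in any way.

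A message starts at a uniformly random point $X_0$ of $\{1,\dots,n\}^d$, and $\tau$ is the number of hops it takes to reach $0$. In \emph{two-sided} routing, node $x$ uses a link that minimizes $\|x-\delta\|_1$. In \emph{one-sided} routing it does the same among the links with $0\le\delta\le x$ in every coordinate. Ties go to the link that comes first in the list. The order is part of the random list, so this covers random tie-breaking and any fixed priority among offsets.

Each hop reduces the distance, so no node is visited twice. We may therefore give step $t$ its own independent list $\Delta_t$, and write $X_t=X_{t-1}-\delta_t$ with $\delta_t\in\Delta_t$.

For one-sided routing and for the line, we run the route backward and count the points it could have come from. Two-sided routing in higher dimensions is harder, because one coordinate can grow while another shrinks. The position can then steer the selection of links, and long links may cancel to produce a displacement at any scale. Our proof has three parts.
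\begin{enumerate}
\item We track how close the message has come to a tie between two links. This quantity must fall from $n$ to $0$, and it skips few scales on the way.
\item To pass a scale quickly, the message must quickly produce a sum of links of that size. A martingale argument shows that greedy choices cannot make many unrelated random links cancel exactly.
\item A volume argument shows that the remaining sums reach few scales.
\end{enumerate}

Logarithms are to base $2$, and $n$ is sufficiently large. The letter $C$ denotes constants that depend only on $d$ and on parameters explicitly held fixed.

\section{Known lower bounds}
\label{sec:related}

Kleinberg~\cite{Kle} showed that one long link per node, drawn from a suitable inverse power law, gives routing time $O(\log^2n)$. After~\cite{ADS}, Flammini et al.~\cite{FMNP} proved an $\Omega(\log^2n)$ bound on the line under a monotonicity assumption. Giakkoupis and Hadzilacos~\cite{GH} reduced the $\log\log n$ loss on the ring to $2^{O(\log^*n)}$. Dietzfelbinger, Rowe, Wegener, and Woelfel~\cite{DRWW} obtained the tight bound for one long link. Dietzfelbinger and Woelfel~\cite{DW09} then proved $\Omega(\log^2n/\ell)$ for both variants and all distributions on the ring, which settles the one-dimensional conjecture of~\cite{ADS}.

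That bound is tight for $\ell=O(\log n)$. The elementary bound $\Omega(\log n/\log\ell)$ of~\cite{ADS} is tight for $\ell\ge(\log n)^{1+\Omega(1)}$. Theorem~\ref{thm:count} closes the range between them. For deterministic link sets, see also Xu, Kumar, and Yu~\cite{XKY}.

For $d\ge2$, Dietzfelbinger and Woelfel~\cite{DW14} proved $\Omega(\log^2n)$ for a constant number of independent links whose probabilities depend only on their lengths. Their bound holds for fixed pairs of endpoints. As they note, that is impossible without isotropy, so we use a random source.

Spreading a budget of $\ell$ links over $\log n$ scales is an idea already present in~\cite{ADS,DRWW}. Our counting argument resembles the first-moment bound for increasing subsequences~\cite{Ham}. We also use a lemma of Goemans, reported by Radzik~\cite{Rad}, and the normalization of a set of vectors due to Lewis~\cite{Lew}, extended to exponents below $1$ in~\cite{SZ}. We prove the forms of these that we need.

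\section{Routing}
\label{sec:routing}

We prove the lower bounds first, and then the upper bounds that show how far they can be improved.

\subsection{Tools}

Freedman's inequality~\cite{Fre} implies the following. If martingale differences $D_t$ satisfy $|D_t|\le b$ and their conditional variances sum to at most $b^2$, then
\[
\Pr\big[\max_t|D_1+\dots+D_t|\ge xb\big]\le2\exp\big(-x^2/(2+2x/3)\big).
\]
We need a version in which $b$ is not known in advance. A quantity indexed by $t$ is \emph{predictable} if it is determined before step $t$.

\begin{lemma}
\label{lem:freedman}
Fix $C_1\ge1$ and let $a\ge2$. Let $D_t$ be martingale differences with conditional variances $v_t$ and predictable bounds $|D_t|\le b_t$. Put $\omega_t^2=\max_{u\le t}b_u^2+\sum_{u\le t}v_u$, and suppose $\omega_t\le a^{C_1}$. With probability at least $1-a^{-C_1}$, for all $t$,
\[
|D_1+\dots+D_t|\le C(\omega_t+a^{-C_1})\log a .
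\]
\end{lemma}
\begin{proof}
For each of the $O(\log a)$ powers of two $b\in[a^{-C_1},2a^{C_1}]$, stop the martingale before the first $t$ with $\omega_t>b$. Apply Freedman's inequality with $x$ a large multiple of $\log a$.
\end{proof}

The next lemma is a sparse form of Goemans' lemma.

\begin{lemma}
\label{lem:goemans}
Given $m$ real numbers, the signed sums of at most four of them meet $O(m)$ of the intervals $[2^i,2^{i+1})$.
\end{lemma}
\begin{proof}
Suppose they meet $q$ intervals, no two adjacent, and pick one sum from each. Each chosen sum is more than twice the next smaller one, so their $2^q$ subset sums are distinct. Every subset sum is an integer combination of the $m$ numbers with coefficient vector of $\ell_1$-norm at most $4q$. Hence $2^q\le2^m\binom{4q+m}{m}\le(2e(1+4q/m))^m$, which gives $q=O(m)$.
\end{proof}

\subsection{Lower bounds on greedy routing}

We begin with the cases that have a short proof. Sections~\ref{sec:margins} through~\ref{sec:together} treat two-sided routing in general.

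\subsubsection{One-sided routing and the line}

\begin{theorem}
\label{thm:count}
For one-sided routing in any dimension, and for two-sided routing with $d=1$, every integer $T\ge0$ satisfies
\[
\Pr[\tau\le T]\le n^{-d/2}\left(1+\frac{2d\ell}{\ln n}\right)^T .
\]
In particular, $\tau=\Omega(T^*)$ with probability at least $1-n^{-d/4}$.
\end{theorem}
\begin{proof}
Let the message stay at $0$ after it arrives, using a null link $\delta_t=0$. Fix the lists. Call $\delta\in\Delta_t$ \emph{possible} for $y$ if the algorithm at the nonzero node $y+\delta$ can use $\delta$. For each $t$ and $y$ we name at most one \emph{default} link, so that the following holds.
\begin{quote}
$(*)$ If $\delta_t$ is not the default for $X_t$, then some coordinate of $\delta_t$ is larger in absolute value than the same coordinate of every later link on the route.
\end{quote}
For $y=0$ the default is the null link, and $(*)$ is clear.

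In one-sided routing, rank the nonnegative links by decreasing norm and then by position in the list. The default for $y\ne0$ is the lowest-ranked possible link $\delta^*$. Any other possible link $\delta$ outranks $\delta^*$, so it must be forbidden at $y+\delta^*$. Some coordinate of $\delta$ therefore exceeds that coordinate of $y$. All later links are at most $y$, which gives $(*)$.

In two-sided routing on the line, suppose $y>0$; the other case is symmetric. A possible link has $|y+\delta|>y$, so if $|\delta|<2y$ then $\delta\in(0,2y)$. There cannot be two such links $\delta<\delta'$, since $\delta'$ would be strictly better at $y+\delta$. If there is one, make it the default. Every later link reduces a distance of at most $y$, so it has length less than $2y$. This gives $(*)$.

If $\tau\le T$, we can recover $X_0$ from the times and links of the non-default steps by working backward from $X_T=0$. Suppose there are $r$ such steps. Color each with a coordinate given by $(*)$, and let $r_c$ steps have color $c$. Within color $c$, the $c$th coordinates strictly decrease in absolute value. A set of links has at most one such ordering, and $\sum_\delta\Pr[\delta\in\Delta]\le\ell$. For fixed times and colors, the expected number of such choices of links is therefore at most $\prod_c\ell^{r_c}/r_c!$. Summing over colorings gives at most
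\[
\frac{\ell^r}{r!}\sum_{r_1+\dots+r_d=r}\binom{r}{r_1,\dots,r_d}^2\le\frac{(d^2\ell)^r}{r!}.
\]
For every $z>0$ we have $(d^2\ell)^r/r!\le z^re^{d^2\ell/z}$, so
\[
n^d\Pr[\tau\le T]\le\sum_r\binom Tr\frac{(d^2\ell)^r}{r!}\le e^{d^2\ell/z}(1+z)^T .
\]
Take $z=2d\ell/\ln n$.
\end{proof}

\subsubsection{Margins and records}
\label{sec:margins}

From now on routing is two-sided, and we let the chain keep following the greedy rule after it reaches $0$.

We have $\|x\|_1=\max_\psi\psi(x)$, where $\psi$ ranges over the linear forms with coefficients $\pm1$. These forms take distinct values at $w=(1,2,\dots,2^{d-1})$. A \emph{type} is a pair $(\psi,\psi')$ of distinct forms, and $K<4^d$ is the number of types. Given a type, put $D=\psi(w)-\psi'(w)$. For links $\delta,\delta'\in\Delta$, possibly equal, the corresponding \emph{margin} at $x$ is
\[
\frac{\psi(x-\delta)-\psi'(x-\delta')}{D}=\frac{(\psi-\psi')(x)}{D}-\frac{\psi(\delta)-\psi'(\delta')}{D}.
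\]
We call the last fraction a \emph{threshold} of $\Delta$.

For a given list, the signs of the margins determine the greedy choice. Replacing $x$ by $x+zw$ adds $z$ to every margin. So if all margins at $x$ exceed $|z|$ in absolute value, the same link is used at both nodes.

Let $L=\lfloor\log n\rfloor$. The \emph{record} $\rho_t$ is the minimum of $2^L$ and the absolute values of all margins in steps $1,\dots,t$. Let $t_i$ be the first $t\ge0$ with $\rho_t\le2^i$. The step that reaches $0$ has a zero margin, obtained by taking both links to be the one used. Hence $t_i\le\tau$ for all $i$.

For $0\le i<L$, we say that scale $i$ is \emph{crossed from height} $j$ if
\[
2^{i+j}<\rho_{t_i-1}\le2^{i+j+1}.
\]

\subsubsection{Few scales are skipped}

Call a list \emph{$(i,j)$-dense} if, for some type, an interval of length $2^{i+j+1}$ contains at least $2^{j/2}$ thresholds at mutual distance at least $2^i$.

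\begin{lemma}
\label{lem:dense}
For $j\ge4$, a list $\Delta$ is $(i,j)$-dense for at most $C2^{-j/10}|\Delta|$ values of $i$.
\end{lemma}
\begin{proof}
Fix a type. Each threshold is an edge between two copies of $\Delta$, whose vertices carry the numbers $\psi(\delta)/D$ and $\psi'(\delta')/D$. Keep each vertex independently with probability $2^{-j/8}$.

If $\Delta$ is $(i,j)$-dense through this type, then by K\H{o}nig's theorem the separated thresholds include a matching or a star with at least $2^{j/4}$ edges. With probability $\Omega(1)$ we keep two whole edges of the matching or two leaves of the star. In either case, a signed sum of at most four kept numbers lies in $[2^i,2^{i+j+1}]$. By Lemma~\ref{lem:goemans}, the expected number of $i$ for which this happens is $O(j2^{-j/8}|\Delta|)$.
\end{proof}

\begin{lemma}
\label{lem:luck}
For $j\ge4$, the probability that scale $i$ is crossed from height $j$ in a step whose list is not $(i,j)$-dense is at most $C2^{-j/2}$.
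\end{lemma}
\begin{proof}
Fix all the lists, and call a starting point \emph{bad} if the event occurs for it. We may assume $i+j<L$. At most $2^dn^{d-1}$ lines in direction $w$ pass through starting points. So we can divide the starting points into $Cn^d2^{-i-j}$ segments of such lines, each with at most $2^{i+j-1}$ consecutive points.

In one segment, let $x$ be a bad point for which $t=t_i$ is smallest. Its margins before step $t$ exceed $2^{i+j}$ in absolute value, so every point $x+zw$ of the segment uses the same links before step $t$. At step $t$, the point $x+zw$ has a margin of absolute value at most $2^i+|z|\le2^{i+j}$. If this point is bad, it must therefore cross scale $i$ at step $t$ as well. Then $-z$ is within $2^i$ of a margin of $x$ at step $t$, and that margin has absolute value at most $2^{i+j}$.

Since $\Delta_t$ is not dense, a maximal $2^i$-separated set of such margins of one type has fewer than $2^{j/2}$ members. The segment thus contains at most $C2^{i+j/2}$ bad points.
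\end{proof}

Given $J$, we call a scale \emph{skipped} if it is crossed from height at least $J$.

\begin{lemma}
\label{lem:skip}
For $0<\eta<1/2$ there is an integer $J=O(\log((2+\ell/L)/\eta))$ with the following property. For $T\le\max(L,L^2/\ell)$, the expected number of skipped scales $i$ with $t_i\le T$ is at most $\eta L$.
\end{lemma}
\begin{proof}
Let $p_{ij}$ be the probability that $\Delta$ is $(i,j)$-dense. Lemma~\ref{lem:dense} gives $\sum_i\sum_{j\ge4}2^{j/20}p_{ij}\le C\ell$. Hence all but $\eta L/3$ scales satisfy
\[
p_{ij}\le\frac{C\ell}{\eta L}\,2^{-j/20}\qquad\text{for all }j\ge4 .
\]
Call these scales light. For fixed $t$ and $j$, the value of $\rho_{t-1}$ determines the only scale that step $t$ could cross from height $j$, and $\Delta_t$ is independent of $\rho_{t-1}$. So the expected number of light scales skipped through dense lists in $T$ steps is at most $CT\ell2^{-J/20}/(\eta L)$. By Lemma~\ref{lem:luck}, the expected number skipped through other lists is at most $CL2^{-J/2}$. A suitable $J$ makes both bounds at most $\eta L/3$.
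\end{proof}

\subsubsection{Pools and runs}
\label{sec:pools}

It remains to show that the record is slow to pass most scales. In this subsection and the next, all lists have length at most $k$. Fix a type $(\psi,\psi')$ and an integer $s\ge1$, and put $\theta=2^{-13}$.

A \emph{pool} is a fixed collection of $\lceil2s/\theta\rceil$ lists. A \emph{window} from a node $x$ draws $s$ lists from the pool, uniformly without replacement, and routes greedily with them. At least $s/\theta$ lists are always unused. If the pool consists of independent copies of $\Delta$, then a window is distributed as $s$ steps of our chain.

To each link $\delta$ of each list in the pool we attach three \emph{items}, with values
\[
(\psi-\psi')(\delta)/D,\qquad\psi(\delta)/D,\qquad-\psi'(\delta)/D .
\]
Let $M$ be the number of items and $\xi\in\R^M$ the vector of their values. A step that uses a link \emph{selects} its first item. Every margin of our type in a window from $x$ has the form
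\begin{equation}
\label{eq:margin}
(\psi-\psi')(x)/D-\xi\cdot y .
\end{equation}
Here $y\in\Z^M$ is the indicator vector of the items selected up to and including the current step, plus a \emph{correction}, which is a signed sum of at most three unit vectors. The correction removes the current step's item and adds the two items that make up the threshold.

Each node defines a \emph{policy} $A$, where $A(\alpha)$ is the item that the node would select from list $\alpha$. On any $m$ lists, the policy is determined by the signs of $Kk^2m$ affine functions on $\R^d$. So there are at most $(Ck^2m)^d$ different policies on those lists.

A \emph{run} continues a window from some fixed initial sequence of draws, possibly empty. It stops according to a rule that depends on the draws so far, and at the latest when the window ends. On stopping it may be declared \emph{successful} and assigned a correction. Its \emph{outcome} is then the indicator vector of the items selected during the run, plus the correction.

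\begin{lemma}
\label{lem:short}
Fix $0<\beta<1$. Let $f$ be a linear map from $\R^M$ to a Euclidean space. Let $f_j$ be the image of the $j$th unit vector, put $\lambda_j=\|f_j\|$, and suppose that
\begin{equation}
\label{eq:bessel}
\sum_{j:\,f_j\ne0}\lambda_j^{-7/4}\ip{x}{f_j}^2\le\|x\|^2\qquad\text{for all }x .
\end{equation}
Let $\Pi$ be an orthogonal projection whose kernel is a line. Consider a run whose success event $S$ has positive probability and whose expected number of steps is at most $(2s/\beta)\Pr[S]$. If $\Pi f(y)$ is the same vector $r$ for all successful outcomes $y$, then some successful outcome has $\|f(y)\|\le C\log^{12}(2k)$.
\end{lemma}
\begin{proof}
We ignore items with $f_j=0$. Taking $x=f_j$ in \eqref{eq:bessel} gives $\lambda_j\le1$. By Cauchy--Schwarz, any set of distinct items satisfies
\begin{equation}
\label{eq:sum}
\Big\|\sum_jf_j\Big\|^2\le\sum_j\lambda_j^{7/4}.
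\end{equation}
Both inequalities remain true, with the same $\lambda_j$, if we apply an orthogonal projection to the $f_j$.

Item $j$ has \emph{level} $\lambda$, a power of two, if $\lambda/2<\lambda_j\le\lambda$. For a nonempty set $\mathcal B$ of lists, let $N(\mathcal B,\lambda)$ count the items of level $\lambda$ that the run selects from those lists. Write $\E_S$ for expectation given $S$. Let $R\ge1$ be the least number such that
\begin{equation}
\label{eq:R}
\E_SN(\mathcal B,\lambda)\le R\log^6(2|\mathcal B|)\,\lambda^{-3/2}\qquad\text{for all }\mathcal B,\lambda .
\end{equation}

\emph{Step 1: it suffices to bound $R$.}
Let $P$ be an orthogonal projection of rank at most $a$, and let $\eta\le1$ be a power of two. Let $\tail(P,\eta)$ be the sum of $Pf_j$ over the selected items with $\|Pf_j\|\le\eta$. We claim that
\begin{equation}
\label{eq:tail}
\E_S\|\tail(P,\eta)\|\le CR\log^6(2a)\,\eta^{1/14}.
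\end{equation}
Group the items by their level $\lambda$ and by the power of two $\mu\le\lambda$ with $\mu/2<\|Pf_j\|\le\mu$. By \eqref{eq:bessel} we have $\sum_j\|Pf_j\|^2\le a$, so a group has at most $4a/\mu^2$ members. If $N$ of them are selected, their projected sum has norm at most $\min(N\mu,\sqrt N\lambda^{7/8})$. By \eqref{eq:R} and Jensen's inequality, the expectation of this norm is at most
\[
R\log^6(8a/\mu^2)\min(\mu\lambda^{-3/2},\lambda^{1/8})\le R\log^6(8a/\mu^2)\,\mu^{1/13}.
\]
Summing over the $\log(2/\mu)$ values of $\lambda$ and over $\mu\le\eta$ proves the claim.

Apply \eqref{eq:tail} with $\eta=1$ to the line spanned by $r$ and to the kernel of $\Pi$. The first application gives $\|r\|\le CR$. The second gives a successful outcome whose component in the kernel has norm at most $CR$. So it suffices to prove $R\le C\log^{12}(2k)$.

\emph{Step 2: reducing to few items.}
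We may assume that $R$ exceeds a large constant. Choose $\mathcal B$ and $\lambda$ with equality in \eqref{eq:R}, and let $\bar N$ be the common value of its two sides. Put $m=|\mathcal B|$ and $a=4km$. A list is drawn at most once, so $\bar N\le m$. Hence $R\le a$ and $1/\lambda\le a$.

Let $I$ consist of the items of level $\lambda$ in the lists of $\mathcal B$ that have $\|\Pi f_j\|\ge\lambda/4$. Let $N_I$ be the number of them selected. Applying \eqref{eq:bessel} to a unit vector in the kernel of $\Pi$ shows that the last condition excludes at most $6\lambda^{-1/4}$ items. Thus
\begin{equation}
\label{eq:NI}
\bar N-6\lambda^{-1/4}\le\E_SN_I\le\bar N .
\end{equation}

Let $P$ project onto the span of $\{\Pi f_j:j\in I\}$. Its rank is at most $a$, and $P\Pi=P$. Let $\eta$ be the largest power of two not exceeding $a^{-140}$, and let $H=\{j:\|Pf_j\|>\eta\}$. Then $I\subseteq H$ and $|H|\le a^{O(1)}$, so there are only $a^{O(1)}$ policies on the lists that meet $H$. Write $\tail=\tail(P,\eta)$. Put $e_j=Pf_j$ for $j\in H$, and $e_j=0$ otherwise.

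We define two weights on items. Let $\nu(j)=\lambda_j^{7/4}$ if $j\in H$. Let $\kappa(j)=\lambda_j$ if $j\in H$ has level at least $\lambda$ and belongs to a list of $\mathcal B$. All other weights are zero. Let $Q$ and $G$ be the totals of $\nu$ and $\kappa$ over the selected items. Summing \eqref{eq:R} over levels, and using \eqref{eq:tail}, we get
\begin{equation}
\label{eq:means}
\E_SQ\le CR\log^6a,\qquad\E_SG\le4\lambda\bar N,\qquad a\,\E_S\|\tail\|\le C\lambda .
\end{equation}
Put $\zeta=\lambda^{7/8}\log a$. We will show that, given $S$, the inequality
\begin{equation}
\label{eq:key}
\frac{\lambda^2}{16}(N_I-1)\le2\theta\lambda^2N_I+16\theta\lambda G+C\zeta(\sqrt Q+1)\log^2a+Ca\|\tail\|
\end{equation}
fails with probability at most $1/(\beta a)$.

\emph{Step 3: martingale estimates.}
If the run draws no list that meets $H$, then \eqref{eq:key} is trivial. The probability that it draws one is at most $|H|\theta/s$ times its expected length, and so at most $|H|\Pr[S]/\beta$. Condition on everything up to and including the first such draw. It is enough to show that successful runs satisfy \eqref{eq:key} outside an event of conditional probability $1/(a|H|)$. We will apply Lemma~\ref{lem:freedman} to $a^{O(1)}$ martingales, each with $\omega_t\le a^{O(1)}$, so a large enough constant $C_1$ achieves this. We assume below that all these applications succeed.

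Number the remaining steps of the window $t=1,2,\dots$. After the run stops we keep drawing lists but select nothing. Let $U_t$ be the set of lists unused before step $t$, and let $u_t=|U_t|$, so that $\sum_t1/u_t\le\theta$. Let $\alpha_t$ be the list drawn and $A_t$ the policy in force. Put $y_t=e_{A_t(\alpha_t)}$. Put $z_t=y_t$ if $A_t(\alpha_t)\in I$, and $z_t=0$ otherwise. Let $\bar y_t$ and $\bar z_t$ be their expectations given the earlier steps, and define
\[
Y_t=\sum_{t'\le t}y_{t'},\qquad Z_t=\sum_{t'\le t}(z_{t'}-\bar z_{t'}).
\]
Note that $\|Y_t\|^2\le Q$ and $\|Z_t\|\le2a$. We use three estimates.

(i) For predictable vectors $x_t$, the increment $\ip{z_t-\bar z_t}{x_t}$ has absolute value at most $2\lambda\|x_t\|$. By \eqref{eq:bessel}, its conditional variance is at most $\lambda^{7/4}\|x_t\|^2/u_t$. So for each sequence $x_t$ used below, the partial sums are $O(\zeta(1+\max_t\|x_t\|))$. Taking constant unit vectors gives
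\[
|\ip{Z_t}{x}|\le C\zeta\|x\|\qquad\text{for $x=Pr$ and for every $x=e_j$.}
\]

(ii) For $\phi\in\{\nu,\kappa\}$ and a policy $A$, put $\phi_t(A)=\sum_{\alpha\in U_t}\phi(A(\alpha))$. The weight $\phi(A(\alpha_t))$ lies in $[0,1]$, and its conditional mean $\phi_t(A)/u_t$ also bounds its conditional variance. Hence
\[
\sum_t\phi(A(\alpha_t))\le2\theta\phi_1(A)+C\log^2a,\qquad\text{and so}\qquad\phi_1(A)\le2\phi_t(A)+C\log^2a
\]
for all $t$. The same comparison along the run itself gives
\[
\sum_t\frac{\nu_t(A_t)}{u_t}\le2Q+C\log^2a,\qquad\sum_t\frac{\kappa_t(A_t)}{u_t}\le2G+C\log^2a .
\]

(iii) By \eqref{eq:sum} we have $\|\bar z_t\|^2\le\lambda^{7/4}/u_t$. Hence $\sum_t|\ip{\bar z_t}{x_t}|\le\zeta(\sum_t\|x_t\|^2)^{1/2}$ for any vectors $x_t$.

\emph{Step 4: no policy is well correlated with $Z$.}
Fix a policy $A$. Put $x_\alpha=e_{A(\alpha)}$, $b_t=\sum_{\alpha\in U_t}x_\alpha$, and $W_t^A=\ip{Z_{t-1}}{b_t}$. Then $W_1^A=0$ and
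\[
W_{t+1}^A-W_t^A=\ip{z_t-\bar z_t}{b_t}-\Big(\ip{Z_{t-1}}{x_{\alpha_t}}-\frac{W_t^A}{u_t}\Big)+\ip{\bar z_t}{x_{\alpha_t}}-\frac{W_t^A}{u_t}-\ip{z_t}{x_{\alpha_t}} .
\]
We bound the partial sums of the five terms.

Since $\|b_t\|^2\le\nu_1(A)$, estimates (i) and (iii) bound those of the first and third terms by $C\zeta(\sqrt{\nu_1(A)}+1)$. The second term is a martingale difference. By (i), its predictable bound is at most $C\zeta$ and its conditional variance is at most $C\zeta^2\nu_1(A)/u_t$. Its partial sums are therefore at most $C\zeta(\sqrt{\nu_1(A)}+1)\log a$. The fourth term contributes at most $\theta\max_t|W_t^A|$.

The fifth term vanishes unless step $t$ selects an item of $I$. In that case $\alpha_t\in\mathcal B$, and the term has absolute value at most $\lambda^2+\lambda\kappa(A(\alpha_t))$. Using (ii), we obtain for every $t$
\[
|W_t^A|\le C\zeta\big(\sqrt{\nu_t(A)}+\log a\big)\log a+2\lambda^2N_I+8\theta\lambda\kappa_t(A).
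\]
This holds for all policies at once, so we may take $A=A_t$. While the run continues, $\ip{Z_{t-1}}{\bar y_t}=W_t^{A_t}/u_t$. Summing over $t$ with Cauchy--Schwarz and (ii) gives
\begin{equation}
\label{eq:drift}
\sum_t|\ip{Z_{t-1}}{\bar y_t}|\le C\zeta(\sqrt Q+1)\log^2a+2\theta\lambda^2N_I+16\theta\lambda G .
\end{equation}

\emph{Step 5: conclusion.}
Let $Y$ and $Z$ be the final values of $Y_t$ and $Z_t$. Then
\[
\ip ZY=\sum_t\Big(\|z_t\|^2-\ip{\bar z_t}{y_t}+\ip{z_t-\bar z_t}{Y_{t-1}}+\ip{Z_{t-1}}{y_t-\bar y_t}+\ip{Z_{t-1}}{\bar y_t}\Big).
\]
The first terms sum to at least $\lambda^2(N_I-1)/16$. By (iii) and (i), the second and third sum to $O(\zeta(\sqrt Q+1))$. The fourth terms are martingale differences, with predictable bounds at most $C\zeta$ and conditional variances at most $C\zeta^2\nu_t(A_t)/u_t$. By (ii) they sum to $O(\zeta(\sqrt Q+1)\log^2a)$. The fifth terms are bounded in \eqref{eq:drift}.

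On a successful run, $Y$ differs from $Pr-\tail$ by at most four vectors $\pm Pf_j$: three from the correction and one from the draw on which we conditioned. Each of these is $\pm e_j$ or has norm at most $\eta$. Also $\|Pr\|\le\sqrt Q+4+\|\tail\|$. So (i) gives
\[
|\ip ZY|\le C\zeta(\sqrt Q+1)+Ca\|\tail\| .
\]
This proves \eqref{eq:key}.

Now take $\E_S$ in \eqref{eq:key}, using \eqref{eq:NI} and \eqref{eq:means}. The exceptional event contributes at most $1/\beta$ to $\E_SN_I$. Since $\bar N\ge R\lambda^{-3/2}$ and $R$ is large, we get
\[
\frac{\lambda^2\bar N}{32}\le66\,\theta\lambda^2\bar N+C\lambda^{7/8}\sqrt R\log^6a .
\]
As $66\theta<1/64$, substituting the value of $\bar N$ gives $\sqrt R\log^6(2m)\le C\log^6(4km)$. Hence $R\le C\log^{12}(2k)$.
\end{proof}

\subsubsection{Bounding the number of easy scales}

Say that a sequence of steps \emph{straddles} scale $i$ if it contains margins $g,g'$ of one type with
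\[
2^i<|g|\le2^{i+1},\qquad|g'|\le2^{i-1}.
\]
For a given pool and type, call scale $i$ \emph{easy} if a window from some node straddles it through that type with probability at least $\beta$.

\begin{lemma}
\label{lem:easy}
Fix $0<\beta<1$. A pool with $M$ items has at most $CM\log\log(2k)$ easy scales.
\end{lemma}
\begin{proof}
We define a potential that each easy scale must decrease.

\emph{The potential.}
Let $V\subseteq\R^M$ be a subspace spanned by integer vectors, and let $\sigma>0$. Let $\Gamma$ be the lattice that is the image of $\Z^M$ in $\R^M/V$. In the space $(\R^M/V)\times\R$, put
\[
f(y)=(y+V,\ \xi\cdot y/\sigma),\qquad f_*=(0,1),
\]
and let $f_1,\dots,f_M$ be the images of the unit vectors. Define
\[
\Phi(V,\sigma)=\min\Big(4\sum_{j\in\{1,\dots,M,*\}}\|f_j\|^{1/4}-\ln\mathrm{covol}(\Gamma\times\Z)\Big),
\]
where the minimum is over all Euclidean norms on this space and the covolume is measured in that norm. The minimum exists because the $f_j$ and $f_*$ span the space.

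Work in a minimizing norm. Stretching it in the direction of a vector $x$ and setting the derivative to zero gives
\[
\sum_{j:\,f_j\ne0}\|f_j\|^{-7/4}\ip{x}{f_j}^2=\|x\|^2,
\]
where the sum includes $f_*$. Thus \eqref{eq:bessel} holds, and $\|f_*\|\le1$. The potential has four properties.
\begin{enumerate}
\item[(a)] $\Phi(0,\sigma)\le4(M+1)$. For $V=0$ the $M+1$ vectors form a basis of determinant $1$, which we may declare orthonormal.

\item[(b)] $\Phi\ge0$. Choose items whose unit vectors give a basis of $\R^M/V$. Their vectors $f_j$, together with $f_*$, have determinant at least the covolume. Now use Hadamard's inequality and $\ln t\le4t^{1/4}$.

\item[(c)] If $v\in\Z^M\setminus V$, then $\Phi(V+\R v,\sigma)\le\Phi(V,\sigma)+\ln(\|f(v)\|+|\xi\cdot v|/\sigma)$. To see this, use the quotient norm modulo the lattice vector $(v+V,0)=f(v)-(\xi\cdot v/\sigma)f_*$. No vector gets longer, and the covolume is divided by at most the length of that lattice vector.

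\item[(d)] For $b\ge1$, the norm $\|(u,t)\|'=\|(u,bt)\|$ shows that
\[
\Phi(V,b\sigma)\le\Phi(V,\sigma)+4(b^{1/4}-1)\|f_*\|^{1/4}-\ln b .
\]
Since $\|f_*\|\le1$, the increase is at most $O((b-1)^2)$. Subdividing shows that $\Phi$ is nonincreasing in $\sigma$. If $\|f_*\|\le1/16$, then doubling $\sigma$ lowers $\Phi$ by at least $0.3$.
\end{enumerate}

\emph{Finding a short vector.}
Let $R_1$ be $2$ plus twice the bound in Lemma~\ref{lem:short}. Let $i$ be easy, as witnessed by the node $x$. We claim that for any $V$ and $\sigma$ there is a vector $v\in\Z^M$ with
\begin{equation}
\label{eq:v}
\|f(v)\|\le R_1,\qquad|\xi\cdot v|\le2^{i+2},\qquad\text{and}\quad v\notin V\ \text{ or }\ |\xi\cdot v|\ge2^{i-1}.
\end{equation}

We consider two goals for a window from $x$. The first is to meet a margin of our type with absolute value in $(2^i,2^{i+1}]$. The second is to meet one with absolute value at most $2^{i-1}$. Each is achieved with probability at least $\beta$.

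Fix one goal. Form the tree of sequences of draws, cut off when the goal is first achieved. Label each successful leaf with a vector $y$ that represents a suitable margin as in \eqref{eq:margin}. Give successful leaves value $1$ and other leaves value $0$. The value of an inner vertex is the mean value of its children minus $\beta/(2s)$, or $0$ if that is negative. The root has value at least $\beta/2$. Call a vertex \emph{live} if it and all its ancestors have positive value.

From a live vertex, consider the run that continues until it succeeds or reaches value $0$. The value of the vertex equals $\Pr[S]$ minus $\beta/(2s)$ times the expected length of this run. Since the value is positive, the run satisfies the length condition of Lemma~\ref{lem:short}.

Call a live vertex \emph{settled} if the labels of all live leaves below it agree modulo $V$. Live leaves are themselves settled. At a settled vertex, Lemma~\ref{lem:short} applies with $\Pi$ the projection onto $f_*^\perp$.

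Suppose that for one of the goals the root is not settled. A deepest unsettled live vertex has two settled children whose labels differ modulo $V$. Apply Lemma~\ref{lem:short} to both children, and let $v$ be the difference of the resulting labels. The paths to the two children differ by one selected item each, so $\|f(v)\|\le R_1$. Also $v\notin V$.

If instead both roots are settled, apply Lemma~\ref{lem:short} to each root and let $v$ be the difference of the two labels. Then $\|f(v)\|\le R_1$, and \eqref{eq:margin} gives $|\xi\cdot v|\ge2^{i-1}$. In either case both labels represent margins of absolute value at most $2^{i+1}$, so $|\xi\cdot v|\le2^{i+2}$. This proves \eqref{eq:v}.

\emph{Counting.}
Start with $V=0$ and take the easy scales in increasing order. At scale $i$, set $\sigma=2^{i-5}/R_1$ and find $v$ as in \eqref{eq:v}. If $v\notin V$, add it to $V$ and repeat, using the new minimizing norm. By (c), each addition raises $\Phi$ by at most $\ln(129R_1)$, and there are at most $M$ additions in all.

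Eventually we find $v\in V$. Then $f(v)=(\xi\cdot v/\sigma)f_*$ with $|\xi\cdot v|/\sigma\ge16R_1$, so $\|f_*\|\le1/16$. By (d), doubling $\sigma$ lowers $\Phi$ by at least $0.3$, and raising $\sigma$ further to its value for the next easy scale does not increase $\Phi$. By (a) and (b), the number of easy scales is at most $(4(M+1)+M\ln(129R_1))/0.3$.
\end{proof}

\subsubsection{Putting the pieces together}
\label{sec:together}

\begin{theorem}
\label{thm:main}
Fix $d\ge1$ and $\epsilon>0$. There is $c>0$ such that, for all sufficiently large $n$ and every link distribution with $\E|\Delta|\le\ell$, two-sided greedy routing satisfies
\[
\Pr\left[\tau\le\frac c\gamma\cdot\frac{\log n}{\log(1+\ell/\log n)}\right]\le\epsilon .
\]
Here we may take
\begin{enumerate}
\item[(a)] $\gamma=1$, if $\ell\ge\log n$;
\item[(b)] $\gamma=\log\log(2k)$, if $|\Delta|\le k$ always;
\item[(c)] $\gamma=\log\log\log n$, in every case.
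\end{enumerate}
In particular, $\E[\tau]=\Omega(\log^2n)$ when the number of links per node is bounded.
\end{theorem}
\begin{proof}
Take $J$ from Lemma~\ref{lem:skip}, with a small constant $\eta$ to be chosen. One step crosses at most $J$ scales that are not skipped. So if $\tau\le L/(2J)$, at least $L/2$ scales are skipped. By Markov's inequality,
\begin{equation}
\label{eq:first}
\Pr[\tau\le L/(2J)]\le2\eta .
\end{equation}
This proves (a). For the other parts we may assume $\ell<\log n$, and then we can take $J=O(\log(1/\eta))$ independent of $n$ and $\ell$.

For (b), let $\pi_i$ be the supremum, over starting nodes, of the probability that $s$ steps of the chain straddle scale $i$. Draw a pool of independent lists, for which $\E M\le Cs\ell$. The contribution of one type to $\pi_i$ is at most $\beta$ plus the probability that $i$ is easy for that type. Lemma~\ref{lem:easy} therefore gives
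\begin{equation}
\label{eq:pi}
\sum_{i=0}^{L-1}\pi_i\le K\beta L+C_\beta\,s\ell\gamma .
\end{equation}

Put $B=(K+2)(J+1)$, and form $b=\lfloor L/B\rfloor$ disjoint blocks of $B$ consecutive scales in $[0,L)$. The \emph{stretch} of the block $[i_0,i_0+B)$ consists of the steps in $(t_{i_0+B},t_{i_0}]$. These stretches are disjoint and end by time $\tau$.

We claim that if no scale of a block is skipped, then its stretch straddles one of its scales. Put $i_r=i_0+r(J+1)$. For $0\le r\le K+1$, the record just before step $t_{i_r}$ lies in $(2^{i_r},2^{i_r+J}]$. The case $r=K+1$ shows that $t_{i_{K+1}}>t_{i_0+B}$. For $r\le K$ the record in question is below $2^{i_{K+1}}$, so it is attained by a margin $g_r$ within the stretch. Two of $g_0,\dots,g_K$ have the same type, say $g_r$ and $g_{r'}$ with $r<r'$. Choose $i$ with $2^i<|g_{r'}|\le2^{i+1}$. Then $i$ lies in the block and $|g_r|\le2^{i_{r'}-1}\le2^{i-1}$. This proves the claim.

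Let $s\le L/\ell$ be a positive integer. If $\tau\le bs/2$, at least $b/2$ stretches have at most $s$ steps. Each of the corresponding blocks either contains a skipped scale, or contains a scale straddled by the $s$ steps after the stopping time $t_{i_0+B}$. By Lemma~\ref{lem:skip}, inequality \eqref{eq:pi}, and $b\ge L/(2B)$,
\[
\Pr[\tau\le bs/2]\le4B\big(\eta+K\beta+C_\beta\,s\ell\gamma/L\big).
\]
Since $B=O(\log(1/\eta))$, we can choose $\eta$, then $\beta$, and then $c'>0$, so that the right side is at most $\epsilon$ for $s=\lfloor c'L/(\ell\gamma)\rfloor$. If $s\ge1$, then $bs/2=\Omega(T^*/\gamma)$. If $s=0$, then $T^*/\gamma=O(L)$ and \eqref{eq:first} suffices. This proves (b).

For (c), replace every list longer than $k=L^3$ by the list of unit vectors. This changes one of the first $L^2/\ell$ lists with probability at most $1/L$. Now apply (b) with $\epsilon/2$.
\end{proof}

The proof allows any cube of side $n$ as the set of starting points. It therefore covers the torus $\Z_n^d$: replace each link by its $3^d$ lifts in $(-3n/2,3n/2]^d$, listed consecutively. The lower bounds also cover link failures. If each long link survives independently with probability $p$, they apply with $2d+p\ell$ in place of $\ell$.

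\subsubsection{Possible strengthening of the lower bound}

One would like to take $\gamma=1$ in every case. What remains open is two-sided routing with $d\ge2$, unbounded lists, and $\ell=o(\log n)$. The loss arises in Lemma~\ref{lem:short}, where long lists allow more policies on a given set of lists. We do not know whether a link distribution can exploit this.

\subsection{Upper bounds}

\subsubsection{Matching distributions}

The following constructions are straightforward variants of those in~\cite{ADS}.

\begin{theorem}
\label{thm:upper}
For every integer $\ell$ with $2d<\ell\le n$, some distribution with $|\Delta|\le\ell$ has $\E[\tau]=O(T^*)$ for both routing variants.
\end{theorem}
\begin{proof}
Let $\Delta^{(b)}$ consist of the vectors along the coordinate axes whose lengths are $jb^r$, with $1\le j<b$ and $1\le b^r\le n$. It has at most $2d(b-1)(L+1)$ members.

If $\ell\ge2d(L+1)$, use $\Delta^{(b)}$ with $b=1+\lfloor\ell/(2d(L+1))\rfloor$. Each greedy step shortens the base-$b$ expansion of the absolute value of some coordinate, so $\tau\le d(1+\log_bn)$.

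Otherwise, use the unit vectors together with a random subset of $\Delta^{(2)}$ of size $\min(\ell-2d,|\Delta^{(2)}|)$. With probability $\Omega(\ell/L)$, the list contains the link that removes the leading bit of the largest coordinate. In that case the distance falls by a factor of at least $1-1/(2d)$. Hence $\E[\tau]=O(L^2/\ell)$.
\end{proof}

\subsubsection{Ties that depend on the target}

Theorem~\ref{thm:main} needs its assumption on ties. If ties may be broken arbitrarily, even the bound $\Omega(\log^2n/(\ell\log\log n))$ fails in the plane.

\begin{theorem}
\label{thm:ties}
For $d=2$ there are a distribution with $|\Delta|\le42$ and a tie-breaking rule, depending on the offset to the target, for which two-sided routing has $\E[\tau]=O(\log^{5/3}n)$.
\end{theorem}
\begin{proof}
Use the coordinates $u=x_1+x_2$ and $v=x_1-x_2$, in which the distance is $\max(|u|,|v|)$. Choose powers of two $m=\Theta(\log^{1/3}n)$ and $G=\Theta(n/m^5)$, and put $F=G/m$ and $H=F/m^5$. Each node picks a uniformly random power of two $z\in[2,4n]$. Besides the unit links, it has the links
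\[
(G,\pm z),\qquad(\pm F/2,H),\qquad(\pm\min(z,F/2),H),
\]
and the nonzero vectors in $\{-s,0,s\}^2$ for $s\in\{G,4F,H,\min(z,H)\}$.

The last family guarantees an expected time of $O(m^6)$ from any node at distance at most $2n$, however ties are broken. Indeed, the distance falls below $H$ within $O(m^5)$ steps, and each later step halves it with probability $\Omega(1/\log n)$. So it suffices to reach $0$ in $O(m^5)$ steps with probability $1-O(1/m)$.

With that probability, the start satisfies $u-|v|\ge2m^4G$ and $u\bmod G\in[3F,G-3F]$. With that probability also, a given sequence of $m^4$ steps sees every value of $z$. Let $\pi\in\{0,1\}$ be the common parity of $u$ and $v$. The long links preserve it.

During the first $m^4$ steps, $(G,0)$ is optimal. It ties with any link $(G,\pm z)$ that moves $v$ toward $F+\pi$ without passing it. We use these ties to remove the binary digits of $|v-F-\pi|$ in whatever order they are offered. We then use $(G,0)$ until $u\in[3F,G-3F]$.

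Next, while $F/2\le v\le F+1$ and $|u|\le G-3F$, some optimal link has second component $0$ or $H$. This is because $(G,0)$ is as good as $(G,\pm z)$, a second component of size at least $4F$ never helps, and links of length at most $H$ are no better than one of $(0,H)$ and $(\pm H,H)$. We use only links with second component $0$ or $H$. While $|u|>F/4$, take the link $(\pm F/2,H)$ with the sign of $u$ if it is optimal. If it is not, an optimal link reduces $|u|$ by at least $F/2$. After $O(m)$ steps we have $|u|\le F/4$.

For the next $m^4$ steps, $(0,H)$ is optimal and ties with the links $(\pm z,H)$ that move $u$ toward $\pi$ without passing it. We use them to reach $u=\pi$. Throughout, $v\ge F/2$ and $v\equiv\pi\pmod H$. Finally, $(0,H)$ remains optimal until $v=\pi$, which takes at most $m^5$ steps. At most one more step reaches $0$.
\end{proof}

\section{Conclusions and Future Work}
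\label{sec:conclusions}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
Routing & Links & Upper bound & Lower bound\\
\hline
One-sided, any $d$ & any & $O(T^*)$ & $\Omega(T^*)$\\
Two-sided, $d=1$ & any & $O(T^*)$ & $\Omega(T^*)$\\
\hline
Two-sided, any $d$ & $|\Delta|=O(1)$ & $O(\log^2n)$ & $\Omega(\log^2n)$\\
 & $\ell=\Omega(\log n)$ & $O(T^*)$ & $\Omega(T^*)$\\
 & $|\Delta|\le k$ & $O(T^*)$ & $\Omega(T^*/\log\log(2k))$\\
 & any & $O(T^*)$ & $\Omega(T^*/\log\log\log n)$\\
\hline
\end{tabular}
\caption{Expected routing time under the best distribution, for $2d<\ell\le n$.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} lists our bounds. With a bounded number of links, neither anisotropy nor correlation among the links improves on Kleinberg's distribution by more than a constant factor. The main question left is whether the factor in the last two rows can be removed. Other metrics are also of interest. Our proof uses the fact that Manhattan distances are compared in finitely many directions, and it does not apply to the Euclidean distance. Finally, we do not know the best routing time when ties may depend on the target.

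\end{document}
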